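# A Short Proof of the Error Exponent Bound for Typical Random Trellis Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav derived a lower bound on the error exponent of the typical random time-varying trellis code by the method of types. We obtain the same bound, and its counterpart for convolutional codes, by estimating one fractional moment with a geometric series. The calculation also exposes a problem in the original formulation. The original proof averages over fewer correct paths than a nonlinear trellis code has. The bound is valid for that average, and for every given message. It is false for the average over all messages, and we determine the exact exponent in that case. The short proof extends to channels with memory and mismatch.

## 1. Introduction

The error exponent of the typical random code is the normalized value of $-\mathbf E\log P_{\rm e}$, with the expectation taken over the ensemble. Barg and Forney [2] found it for block codes on the binary symmetric channel, and Merhav [3] found it for general discrete memoryless channels (DMCs). In [1], Merhav turned to time-varying trellis codes, with the constraint length in the role of the block length. His main theorem gives an exponent $E_{\rm trtc}$ for general trellis codes (part (a)) and the larger expurgated exponent $E_{\rm cex}$ for convolutional codes (part (b)).

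The proof in [1], which is the only proof of part (a) known to us, defines a set of typical codes through their joint type enumerators and shows that this set has high probability. It then quantizes a divergence, optimizes over the length of the error event, and reaches the stated formula by symmetrization and minimax arguments. The purpose of this paper is to show that none of these steps is needed. It suffices to raise the union bound to the power $1/\rho$ and average term by term. The equation that defines $E_{\rm trtc}$ then marks the point where a geometric series stops converging.

The tool is not new. Fractional moments underlie Gallager's expurgated bound [5] and its convolutional version, due to Viterbi and Odenwalder [6] (see also [7, Sect. 5.3]). Our argument for part (b) is in substance theirs. For typical block codes, fractional moments were used together with types in [3], and without types by Cocco, Guillén i Fàbregas and Font-Segura [4], whose derivation is the closest to ours. Our contributions are the following.

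1. We prove both parts of the theorem by a single short calculation, for all the rates, channels and random coding distributions allowed in [1]. Part (a) is proved for the quantity that is bounded in [1].
2. We show that for every given message, the typical trellis code attains even $E_{\rm cex}$.
3. The text of [1] describes its error probability as an average over all messages, but its proof counts only some of them. **For the average over all messages, part (a) is false**, so we do not prove that reading. We give the correct exponent instead, with a matching converse.

Section 2 contains the definitions and background. The results are stated in Section 3, and the main one is proved in Section 4. Section 5 discusses them, and Section 6 treats memory and mismatch. The result of item 3, which the main proof does not use, is proved in the Appendix.

## 2. Notation, Problem Setting, Background and Objectives

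### 2.1 Notation

Logarithms are to base 2, and $\mathbf E$ denotes expectation over the code ensemble. The channel is a DMC $W$ with a finite input alphabet $\mathcal X$ and an output alphabet $\mathcal Y$. If $\mathcal Y$ is continuous, sums over it are integrals. For a distribution $Q$ on $\mathcal X$ and $\rho\ge1$, let
$$
Z(x,x')=\sum_y\sqrt{W(y|x)W(y|x')},\qquad
E_{\rm x}(\rho)=-\rho\log\sum_{x,x'}Q(x)Q(x')Z(x,x')^{1/\rho},
$$
and let $R_0=E_{\rm x}(1)$. We suppress the dependence on $Q$. Note that $Z(x,x')\le Z(x,x)=1$. For two strings of equal length, $Z$ is the product of its single-letter values.

### 2.2 Problem Setting

A message is a sequence $u=(u_1,\dots,u_L)$ of blocks $u_t\in\{0,1\}^m$, padded with zero blocks on both sides. At time $t$, the encoder emits the branch label
$$
f_t(u_t,u_{t-1},\dots,u_{t-k+1})\in\mathcal X^n ,
$$
whose argument we call the *window* of $u$ at time $t$. The rate is $R=m/n$ and the constraint length is $K=mk$. We let $k\to\infty$ with $m$ and $n$ fixed. There are two ensembles.

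- In the *trellis ensemble*, all values of all the functions $f_t$ are drawn independently under $Q^n$.
- In the *convolutional ensemble*, $\mathcal X=\{0,1\}$, $Q$ is uniform, and $f_t(a)=b_t\oplus aG_t$ for $a\in\{0,1\}^K$. The vectors $b_t$ and the $K\times n$ matrices $G_t$ consist of independent fair bits.

Fix a node $j$; both $j$ and $L$ may depend on $k$. For $\ell\ge0$, let $\mathcal D_\ell(u)$ be the set of messages $v$ whose windows differ from those of $u$ at exactly the $k+\ell$ times $j,\dots,j+k+\ell-1$. We call these messages *detours*. A detour agrees with $u$ outside the positions $j,\dots,j+\ell$, and so
$$
|\mathcal D_\ell(u)|\le 2^{m(\ell+1)}. \tag{1}
$$

The first-error event probability $P_{\rm e}(u)$ is the probability, when $u$ is sent, that some detour is at least as likely as $u$. This event must occur if the maximum-likelihood path leaves the correct path at node $j$. Write $Z(u,v)$ for the value of $Z$ at the codewords of $u$ and $v$. By the Bhattacharyya bound, each pairwise error probability is at most $Z(u,v)$, and hence
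$$
P_{\rm e}(u)\le\sum_{\ell\ge0}\ \sum_{v\in\mathcal D_\ell(u)}Z(u,v). \tag{2}
$$
The average of $P_{\rm e}(u)$ over all messages is denoted by $\bar P_{\rm e}$. For any error probability $P_{\rm e}$, regarded as a function of the code, the typical exponent is
$$
\mathcal E(P_{\rm e})=\liminf_{k\to\infty}\frac{-\mathbf E\log P_{\rm e}}{K}.
$$

### 2.3 Background

Throughout, $R<R_0$. The exponents in [1] are
$$
E_{\rm trtc}=\frac{E_{\rm x}(\rho_{\rm trtc})}{R},\qquad E_{\rm cex}=\frac{E_{\rm x}(\rho_{\rm cex})}{R},
$$
where $\rho_{\rm trtc}\ge1$ solves $E_{\rm x}(\rho)=(2\rho-1)R$ and $\rho_{\rm cex}\ge 1$ solves $E_{\rm x}(\rho)=\rho R$. If an equation has no solution, we take the exponent to be infinite.

The ratio $E_{\rm x}(\rho)/\rho$ is continuous, equals $R_0$ at $\rho=1$, and is either strictly decreasing or constant. Also, $E_{\rm x}$ is nondecreasing, because $2^{-E_{\rm x}(\rho)}$ is the power mean of order $1/\rho$ of $Z$ under $Q\times Q$. It follows that
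$$
E_{\rm trtc}=\sup_{\substack{\rho\ge1\\ E_{\rm x}(\rho)>(2\rho-1)R}}\frac{E_{\rm x}(\rho)}{R}
\ \le\
\sup_{\substack{\rho\ge1\\ E_{\rm x}(\rho)>\rho R}}\frac{E_{\rm x}(\rho)}{R}=E_{\rm cex}. \tag{3}
$$

In a nonlinear code, the error probability depends on the correct path, so we must specify how that path is averaged. Consider bounds of the form
$$
P_{\rm e}\le\sum_{\ell\ge0}\frac1{|\mathcal S_\ell|}\sum_{u\in\mathcal S_\ell}\ \sum_{v\in\mathcal D_\ell(u)}Z(u,v), \tag{4}
$$
where the $\mathcal S_\ell$ are nonempty sets of messages that do not depend on the code. Three cases are of interest.

**(I) A given message.** By (2), $P_{\rm e}(u)$ satisfies (4) with $\mathcal S_\ell=\{u\}$.

**(II) The average used in [1].** The proof in [1] starts from a union bound that gives each correct path the weight $2^{-m\ell}$, and it counts at most $(2^m-1)2^{2m\ell}$ pairs of paths [1, eqs. (15) and (20)]. It therefore averages over $2^{m\ell}$ correct paths for each $\ell$. After the Bhattacharyya bound, this is (4) with $|\mathcal S_\ell|=2^{m\ell}$. We allow any sets with $|\mathcal S_\ell|\le2^{m(\ell+1)}$. For instance, one may average over $u_j,\dots,u_{j+\ell}$ with the other blocks held fixed.

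**(III) The average over all messages.** The innermost sum in (4) depends on $u$ only through $u_{j-k+1},\dots,u_{j+k+\ell-1}$. Hence $\bar P_{\rm e}$ satisfies (4), with $\mathcal S_\ell$ the set of messages that vanish outside these positions. Here $|\mathcal S_\ell|\le2^{2K+m\ell}$.

Case (III) differs from case (II) in that the encoder states at the two ends of the detour are also averaged.

### 2.4 Objectives

We wish to derive the bounds of [1] directly from (4), and to determine whether the difference between (II) and (III) affects the exponent.

## 3. Main Result

The first theorem is [1, Theorem 1], with the averaging made explicit.

**Theorem 1.** *Let $R<R_0$.*

*(a) In the trellis ensemble, for every DMC and every $Q$, any error probability $P_{\rm e}$ that satisfies (4) with $|\mathcal S_\ell|\le2^{m(\ell+1)}$ has*
$$
\mathcal E(P_{\rm e})\ge E_{\rm trtc}.
$$
*Moreover, for any given message $u$ (one for each $k$), $\mathcal E(P_{\rm e}(u))\ge E_{\rm cex}\ge E_{\rm trtc}$.*

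*(b) In the convolutional ensemble, for every binary-input DMC,*
$$
\mathcal E(\bar P_{\rm e})\ge E_{\rm cex}.
$$

Part (b) does not need the output symmetry assumed in [1]. The second theorem shows that part (a) cannot be extended to case (III).

**Theorem 2.** *Let $R<R_0$. In the trellis ensemble,*
$$
\mathcal E(\bar P_{\rm e})\ \ge\ E_{\rm avg}:=\sup_{\rho\ge1}\left[\frac{E_{\rm x}(\rho)}{R}-2(\rho-1)\right].
$$
*If $\mathcal Y$ is finite, $Z(x,x')>0$ for all $x,x'$, and $k\le j\le L-k+1$, then*
$$
\mathcal E(\bar P_{\rm e})=E_{\rm avg}<E_{\rm trtc}.
$$

## 4. Proof of Theorem 1

In both ensembles, two distinct windows at a given time receive independent labels, each distributed according to $Q^n$. For the trellis ensemble, this is the definition. For the convolutional ensemble, $(a\oplus a')G_t$ is uniform when $a\ne a'$, and $b_t$ makes $f_t(a)$ uniform and independent of $G_t$. Different times are independent, and equal windows contribute a factor of 1 to $Z(u,v)$. Therefore, for $v\in\mathcal D_\ell(u)$,
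$$
\mathbf E\,Z(u,v)^{1/\rho}=2^{-n(k+\ell)E_{\rm x}(\rho)/\rho}. \tag{5}
$$

Suppose that (4) holds with $|\mathcal S_\ell|\le A2^{\beta m\ell}$, and let $\rho\ge1$ be such that
$$
\delta:=E_{\rm x}(\rho)-[\rho+\beta(\rho-1)]R>0 .
$$
Apply the inequality $(\sum_ia_i)^{1/\rho}\le\sum_ia_i^{1/\rho}$ to (4), and use (1), (5) and $m=nR$:
$$
\begin{aligned}
\mathbf E\,P_{\rm e}^{1/\rho}
&\le\sum_{\ell\ge0}|\mathcal S_\ell|^{1-1/\rho}\;2^{m(\ell+1)}\;2^{-n(k+\ell)E_{\rm x}(\rho)/\rho}\\
&\le 2^mA^{1-1/\rho}\;2^{-nkE_{\rm x}(\rho)/\rho}\sum_{\ell\ge0}2^{-n\ell\delta/\rho}.
\end{aligned}\tag{6}
$$
The last series converges, and its sum does not depend on $k$. Since $nk=K/R$, Jensen's inequality gives
$$
\mathbf E\log P_{\rm e}\le\rho\log\mathbf E\,P_{\rm e}^{1/\rho}\le-K\,\frac{E_{\rm x}(\rho)}{R}+(\rho-1)\log A+O(1). \tag{7}
$$

*Part (a).* Take $A=2^m$ and $\beta=1$. Then (7) gives $\mathcal E(P_{\rm e})\ge E_{\rm x}(\rho)/R$ whenever $E_{\rm x}(\rho)>(2\rho-1)R$. By (3), $\mathcal E(P_{\rm e})\ge E_{\rm trtc}$. For a given message, take $A=1$ and $\beta=0$. The condition becomes $E_{\rm x}(\rho)>\rho R$, and (3) yields $E_{\rm cex}$.

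*Part (b).* For binary inputs, $Z(u,v)$ depends only on the Hamming distance between the two codewords, so by linearity $Z(u,v)=Z(0,u\oplus v)$. Also, $\mathcal D_\ell(u)=u\oplus\mathcal D_\ell(0)$. The right-hand side of (2) is thus the same for all $u$, and $\bar P_{\rm e}$ satisfies (4) with $\mathcal S_\ell=\{0\}$. Taking $A=1$ and $\beta=0$ again yields $E_{\rm cex}$. ∎

## 5. Discussion

**The origin of $2\rho-1$.** In (6), each unit of $\ell$ costs $\rho R$ for the choice of the detour. It costs a further $(\rho-1)R$ for the correct path, because an average of $M$ terms incurs the factor $M^{1-1/\rho}$. Linearity removes the second cost. In case (III), the two boundary states incur it as well, which produces the term $2(\rho-1)$ in Theorem 2.

**Most messages of most codes.** Let $\theta<E_{\rm cex}$, and choose $\rho\ge 1$ with $E_{\rm x}(\rho)/R>\max\{\rho,\theta\}$. By (6) and Markov's inequality, there are constants $c,\gamma>0$ such that
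$$
\Pr\{P_{\rm e}(u)>2^{-K\theta}\}\le c\,2^{-2\gamma K}\quad\text{for every }u.
$$
Average over $u$ and apply Markov's inequality again. With probability at least $1-c\,2^{-\gamma K}$, the code satisfies $P_{\rm e}(u)\le2^{-K\theta}$ for all but a fraction $2^{-\gamma K}$ of the messages. The loss in Theorem 2 is therefore caused by an exponentially small fraction of the messages.

**Relation to block codes.** Let $E_{\rm ex}(R)=\sup_{\rho\ge1}[E_{\rm x}(\rho)-\rho R]$ be Gallager's expurgated exponent. Then
$$
R\,E_{\rm avg}=E_{\rm ex}(2R)+2R .
$$
The corresponding low-rate expression for typical block codes is $E_{\rm ex}(2R)+R$ [2], [4]. In the comparison at equal decoding complexity made in [1], trellis codes thus keep an advantage of $R$ over this expression, even when all messages are averaged.

**A numerical example.** Take the binary symmetric channel with crossover probability $0.1$, uniform $Q$, and $R=1/8$. Then $Z(0,1)=0.6$, $R_0\approx0.322$, and
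$$
E_{\rm avg}=R_0/R\approx2.58,\qquad E_{\rm trtc}\approx2.75,\qquad E_{\rm cex}\approx2.81 .
$$
At this rate, the message-averaged exponent of the typical nonlinear code is just the ordinary random coding exponent $R_0/R$.

## 6. Channels with Memory and Mismatch

As in [1, Sect. 6], let the channel be $W(y|x,x_-)$, where $x_-$ is the previous input, and let the decoder use a metric $\tilde W(y|x,x_-)$. We take $\mathcal Y$ finite and $\tilde W$ positive. For $s\ge0$ and letter pairs $a=(x,x')$ and $a_-=(x_-,x'_-)$, define
$$
Z_s(a_-,a)=\sum_yW(y|x,x_-)\left[\frac{\tilde W(y|x',x'_-)}{\tilde W(y|x,x_-)}\right]^s .
$$

By the Chernoff bound, we may replace $Z(u,v)$ in (2) and (4) by the product of $Z_s(a_{i-1},a_i)$ along the two codewords. A detour spans $N=n(k+\ell)$ independent letter pairs $a_1,\dots,a_N$. Apart from two bounded factors at its ends, the product equals $\prod_{i=2}^NZ_s(a_{i-1},a_i)$.

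Let $\lambda$ be the Perron–Frobenius eigenvalue of the positive matrix
$$
M(a_-,a)=Q(x)Q(x')Z_s(a_-,a)^{1/\rho},
$$
indexed by pairs of letters in the support of $Q$. The all-ones vector is dominated by a multiple of the positive eigenvector, so the row sums of $M^{N-1}$ are $O(\lambda^N)$. Hence (5) holds as an upper bound, up to a constant factor, with $E_s(\rho)=-\rho\log\lambda$ in place of $E_{\rm x}(\rho)$. The steps (6) and (7) are unchanged, and in case (II) they give
$$
\mathcal E(P_{\rm e})\ge\sup\left\{\frac{E_s(\rho)}{R}:\ s\ge0,\ \rho\ge1,\ E_s(\rho)>(2\rho-1)R\right\}.
$$
For each $s$ with $E_s(1)>R$, letting $\rho$ increase to the first root of $E_s(\rho)=(2\rho-1)R$ gives the formula of [1, Sect. 6].

## Appendix: Proof of Theorem 2

**Lower bound.** In case (III), we may take $A=2^{2K}$ and $\beta=1$ in (7). This gives
$$
\mathcal E(\bar P_{\rm e})\ge g(\rho):=\frac{E_{\rm x}(\rho)}{R}-2(\rho-1)
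$$
whenever $E_{\rm x}(\rho)>(2\rho-1)R$, that is, whenever $g(\rho)>1$. Since $g(1)>1$, this restriction does not change the supremum.

From now on, we make the additional assumptions of the theorem and discard the letters with $Q(x)=0$.

**Strict inequality.** Since $Z>0$, the function $E_{\rm x}$ is bounded, so $\rho_{\rm trtc}$ is finite. Since $R_0>0$, $Z$ is not constant, so $E_{\rm x}$ is strictly increasing. We have $g\le1$ on $[\rho_{\rm trtc},\infty)$, so $g$ attains its supremum at some $\rho<\rho_{\rm trtc}$. At this point, $g(\rho)\le E_{\rm x}(\rho)/R<E_{\rm trtc}$.

**Upper bound.** We use only the detours with $\ell=0$. The argument combines the two-codeword tilting of Shannon, Gallager and Berlekamp [8] with a standard truncated second moment estimate. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in the code and the messages.

*Step 1: two codewords.* Fix two values of $u_j$ that differ in one bit, and list the neighboring blocks as
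$$
w=(w_1,\dots,w_{2k-2})=(u_{j-k+1},\dots,u_{j-1},u_{j+1},\dots,u_{j+k-1}).
$$
Let $\boldsymbol x_w,\boldsymbol x'_w\in\mathcal X^{nk}$ be the encoder outputs at times $j,\dots,j+k-1$ for the two values of $u_j$. The two corresponding messages are detours of each other. Writing $\operatorname{avg}_w$ for the uniform average over $w$, we have
$$
\bar P_{\rm e}\ge2^{-m}\operatorname{avg}_w F_w,\qquad F_w=\sum_{\boldsymbol y}\min\{W(\boldsymbol y|\boldsymbol x_w),W(\boldsymbol y|\boldsymbol x'_w)\}. \tag{8}
$$
The same lower bound holds for the probability that any decoder gets that bit wrong. The upper bound on the exponent therefore applies to the bit error probability too.

Let $\mu$ be the product distribution proportional to $\sqrt{W(\boldsymbol y|\boldsymbol x_w)W(\boldsymbol y|\boldsymbol x'_w)}$, and let $\Lambda=\log[W(\boldsymbol y|\boldsymbol x_w)/W(\boldsymbol y|\boldsymbol x'_w)]$. By Jensen's inequality,
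$$
F_w=Z(\boldsymbol x_w,\boldsymbol x'_w)\,\mathbf E_\mu2^{-|\Lambda|/2}\ge Z(\boldsymbol x_w,\boldsymbol x'_w)\,2^{-\mathbf E_\mu|\Lambda|/2}. \tag{9}
$$
Under $\mu$, $\Lambda$ is a sum of $nk$ independent bounded terms. In particular, $\bar P_{\rm e}\ge2^{-O(k)}$ for every code.

*Step 2: tilting.* Fix $\rho\ge1$ and define the symmetric distribution
$$
P_\rho(x,x')=Q(x)Q(x')Z(x,x')^{1/\rho}\,2^{E_{\rm x}(\rho)/\rho}.
$$
Let $D_\rho$ be its Kullback–Leibler divergence from $Q\times Q$. Then $\sum_{x,x'}P_\rho\log Z=\rho D_\rho-E_{\rm x}(\rho)$.

Call a pair of strings of length $nk$ *regular* if, in every interval $I$ of positions, each letter pair $(x,x')$ occurs $|I|P_\rho(x,x')$ times, up to an error of at most $k^{2/3}$. Put
$$
T_w=\mathbf 1\{(\boldsymbol x_w,\boldsymbol x'_w)\text{ is regular}\}\prod_{i=1}^{nk}\frac{P_\rho(x_{w,i},x'_{w,i})}{Q(x_{w,i})Q(x'_{w,i})}.
$$
Then $\mathbf ET_w$ is the probability of regularity under $P_\rho^{nk}$. By Hoeffding's inequality [9], a sum of $N$ independent indicators deviates from its mean by more than $a$ with probability at most $2e^{-2a^2/N}$. A union bound over the $O(k^2)$ intervals and letter pairs gives $\mathbf ET_w\to1$.

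A regular pair has the following three properties.

- The product of the ratios in $T_w$ over any $r$ consecutive branches is $2^{nrD_\rho+o(k)}$.
- $Z(\boldsymbol x_w,\boldsymbol x'_w)=2^{nk[\rho D_\rho-E_{\rm x}(\rho)]+o(k)}$.
- $\mathbf E_\mu|\Lambda|=o(k)$. Indeed, $\Lambda$ has variance $O(k)$. Its mean is $O(k^{2/3})$, because $P_\rho$ is symmetric and swapping two letters reverses the sign of their contribution to the mean.

With $\bar T=\operatorname{avg}_wT_w$, (8) and (9) now give
$$
\bar P_{\rm e}\ge\bar T\cdot2^{-nk[E_{\rm x}(\rho)-(\rho-1)D_\rho]-o(k)}. \tag{10}
$$

*Step 3: the second moment.* For $1\le i\le k$, the two labels at time $j+i-1$ are selected by $(w_i,\dots,w_{i+k-2})$. Different values of this string select disjoint entries of $f_{j+i-1}$, and these entries are independent. Say that $w$ and $\tilde w$ *share* branch $i$ if they agree on this string. If they share no branch, then $T_w$ and $T_{\tilde w}$ are independent.

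Any two of the $k$ index ranges $[i,i+k-2]$ overlap or are adjacent, so the shared branches form an interval. Sharing exactly $r\ge1$ branches forces agreement in $k-2+r$ consecutive blocks. This happens for at most a fraction $k\,2^{-m(k-2+r)}$ of the pairs $(w,\tilde w)$.

For such a pair, use regularity to bound the shared part of the product in $T_{\tilde w}$ by $2^{nrD_\rho+o(k)}$, and then drop both indicators. The remaining factors are independent with mean one, so $\mathbf E\,T_wT_{\tilde w}\le2^{nrD_\rho+o(k)}$. Consequently,
$$
\operatorname{Var}\bar T\le\sum_{r=1}^kk\,2^{-m(k-2+r)+nrD_\rho+o(k)}\le2^{-nk\min\{R,\;2R-D_\rho\}+o(k)} .
$$
If $D_\rho<2R$, Chebyshev's inequality shows that $\bar T\ge1/2$ with probability tending to one. Use (10) on this event and $\bar P_{\rm e}\ge2^{-O(k)}$ on its complement. This yields
$$
\limsup_{k\to\infty}\frac{-\mathbf E\log\bar P_{\rm e}}{K}\le\frac{E_{\rm x}(\rho)-(\rho-1)D_\rho}{R}\qquad\text{whenever }D_\rho<2R. \tag{11}
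$$

*Step 4: the choice of $\rho$.* If $D_1<2R$, take $\rho=1$. The right-hand side of (11) is then $g(1)\le E_{\rm avg}$.

Otherwise, note that $D_\rho$ is continuous and, since $Z>0$, tends to zero as $\rho\to\infty$. There is thus a largest $\rho^*\ge1$ with $D_{\rho^*}=2R$, and $D_\rho<2R$ for all $\rho>\rho^*$. As $\rho\downarrow\rho^*$, the right-hand side of (11) tends to $g(\rho^*)\le E_{\rm avg}$. ∎

## References

[1] N. Merhav, "Error exponents of typical random trellis codes," arXiv:1903.01120, 2019. All statements about [1], and all equation numbers, refer to the arXiv version.

[2] A. Barg and G. D. Forney, Jr., "Random codes: minimum distances and error exponents," *IEEE Trans. Inform. Theory*, vol. 48, no. 9, 2002.

[3] N. Merhav, "Error exponents of typical random codes," *IEEE Trans. Inform. Theory*, vol. 64, no. 9, 2018; arXiv:1708.07301.

[4] G. Cocco, A. Guillén i Fàbregas and J. Font-Segura, "Typical error exponents: a dual domain derivation," arXiv:2203.15607, 2022.

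[5] R. G. Gallager, "A simple derivation of the coding theorem and some applications," *IEEE Trans. Inform. Theory*, vol. 11, no. 1, 1965.

[6] A. J. Viterbi and J. P. Odenwalder, "Further results on optimal decoding of convolutional codes," *IEEE Trans. Inform. Theory*, vol. 15, no. 6, 1969.

[7] A. J. Viterbi and J. K. Omura, *Principles of Digital Communication and Coding*, McGraw-Hill, 1979.

[8] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels, I and II," *Information and Control*, vol. 10, 1967.

[9] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, 1963.
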